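\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\meff}{m_{\mathrm{eff}}}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{A parallelogram inequality for the energy-momentum relation of the polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a particle coupled linearly to a Bose field, we prove that the energy-momentum relation, measured from its minimum, satisfies the parallelogram inequality and decreases when the coupling is increased. This holds at all couplings, in the continuum and on the lattice, for arbitrary even boson dispersions and form factors. We conclude that the effective mass always exists and that its parabola bounds the entire band. We prove Landau's stability criterion with the effective mass in place of the bare one, and we extend the termination of the mass shell from the Fr\"ohlich model to optical polarons in all dimensions $d\geq 3$.
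\end{abstract}

\maketitle

\section{Introduction and main results}

A polaron is a quantum particle together with the cloud of bosons that it excites in a surrounding field. At total momentum $P\in\R^d$ it is described by the operator
\begin{equation}\label{eq:H}
H(P)=H_0(P)-\phi(v),\qquad H_0(P)\coloneqq\varepsilon(P-P_{\mathrm f})+\dd\Gamma(\omega)
\end{equation}
on the Fock space $\mathcal F$ over $L^2(B)$. Here $B=-B\subseteq\R^d$ is a Borel set of boson momenta, $P_{\mathrm f}$ is the momentum of the field, $\varepsilon$ and $\omega$ are the dispersion relations of the particle and of the bosons, and $\phi(v)=a^*(v)+a(v)$. The phase of the form factor $v$ can be gauged away, so we take $v\geq0$. Our subject is the energy-momentum relation
\[
E(P)\coloneqq\inf\sigma(H(P)),\qquad \cE(P)\coloneqq E(P)-E(0).
\]

For $\varepsilon(p)=|p|^2/2$ and general $\omega$ and $v$, it is classical that $\cE\geq0$ and that $\cE(P)-|P|^2/2$ is concave \cite{Gr72,Sp88,Mo06}. Neither statement involves the effective mass. Finer information at arbitrary coupling has been obtained for special interactions. For the Fr\"ohlich model, where $B=\R^3$, $\omega=1$ and $v(k)=\sqrt{\alpha/(2\pi^2)}\,|k|^{-1}$, the minimum at the origin is strict \cite{LMM23}, and Polzer \cite{Po23} proved that $E$ is increasing and concave as a function of $|P|^2$. Desio and Seiringer \cite{DS25} extended this to radial models in which $v^2$ is a completely monotone function and $\omega$ a Bernstein function of $|k|^2$. Within the same class, Polzer \cite{Po26} bounded $E(P)$ from below in terms of the vacuum overlap and the spectral gap, compared the effective mass with the mean square displacement of the path measure, and gave a criterion for the Fr\"ohlich mass shell to end at a finite momentum. That it does end, for every $\alpha$, has since been proved by Schmidt \cite{Sc26}.

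Complete monotonicity turns the path measure into a mixture of Gaussian measures. It excludes sharp ultraviolet cutoffs, anisotropic crystals, impurities in a Bose--Einstein condensate and all lattice models. Some such restriction is needed for concavity. Indeed, let $\omega(k)=1+(|k|-K)^2$ with $K$ large. For $v=0$ we have $\cE(P)=1$ if $|P|=K$ and $\cE(P)\geq2$ if $|P|=K/2$, so monotonicity and concavity in $|P|^2$ both fail at small coupling. We show that concavity has a substitute which requires nothing of $\omega$ and $v$ beyond evenness and the existence of the Hamiltonian.

\begin{assumption}\label{ass}
There are a positive semidefinite matrix $A$ and a measure $\Pi$ on $\R^d$ with $\int|x|^2\,\Pi(\dd x)<\infty$ such that
\[
\varepsilon(p)=\tfrac12\,p\cdot Ap+\int_{\R^d}\big(1-\cos(p\cdot x)\big)\,\Pi(\dd x).
\]
The functions $\omega,v:B\to[0,\infty)$ are measurable and even, and $\omega>0$ almost everywhere. For all $P\in\R^d$ and $\eta>0$ there is a constant $C$ such that
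\[
\langle\psi,\phi(v)\psi\rangle\leq\eta\langle\psi,H_0(P)\psi\rangle+C\|\psi\|^2
\]
for all $\psi$ in the form domain of $H_0(P)$ whose components are non-negative.
\end{assumption}

Assumption \ref{ass} is in force throughout, and \eqref{eq:H} is understood as a form sum. We call $v$ \emph{regular} if $v$ and $v/\sqrt\omega$ are square integrable; the form bound is then automatic. It also holds for the models of \cite{DS25,Po26}, and in particular for the Fr\"ohlich polaron. Besides $|p|^2/2$, admissible particle dispersions include $\sqrt{|p|^2+1}-1$ and $\sum_j(1-\cos p_j)$. The latter, with $B=[-\pi,\pi]^d$ and constant $\omega$ and $v$, gives the Holstein polaron.

\begin{thrm}\label{thm:para}
For all $P,Q\in\R^d$
\begin{equation}\label{eq:para}
\cE(P+Q)+\cE(P-Q)\leq2\cE(P)+2\cE(Q).
\end{equation}
Moreover, there is a positive semidefinite matrix $M^{-1}$ such that the following holds with $q(P)\coloneqq\frac12P\cdot M^{-1}P$.
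\begin{enumerate}
\item We have $\cE(P)=q(P)+o(|P|^2)$ as $P\to0$.
\item The function $\cE-q$ is concave, and $0\leq\cE\leq q$.
\item We have $\big|\sqrt{\cE(P)}-\sqrt{\cE(Q)}\big|\leq\sqrt{q(P-Q)}$ for all $P,Q\in\R^d$.
\end{enumerate}
\end{thrm}

By (1), the inverse effective mass tensor $M^{-1}$ exists at every coupling, with no gap, infrared condition or rotation symmetry. For massless models outside the class of \cite{DS25}, compare the weak coupling result \cite{AH12}. We write $\meff\coloneqq\|M^{-1}\|^{-1}\in(0,\infty]$ for the smallest principal mass. By (2), the curvature of the band is largest at the origin and the band lies below the effective mass parabola. By (3), the group velocity never exceeds $|P|/\meff$, and the band is constant along any direction in which the mass is infinite.

Our second result compares different models. Let $\Omega$ be the vacuum and set
\[
\rho(P)\coloneqq\big\langle\Omega,\1_{\{E(P)\}}(H(P))\Omega\big\rangle,\qquad Z_T(P)\coloneqq\big\langle\Omega,e^{-TH(P)}\Omega\big\rangle,\qquad\chi_T(P)\coloneqq\frac{Z_T(P)}{Z_T(0)}.
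\]
We will see that $\chi_T$ is the characteristic function of a probability measure, namely of the displacement of the particle under the polaron path measure on $[0,T]$. We denote its covariance matrix by $\Sigma_T$.

\begin{thrm}\label{thm:comp}
The following holds.
\begin{enumerate}
\item Let $(\tilde\omega,\tilde v)$ define a second model with the same $B$ and $\varepsilon$, and let $v\leq\tilde v$ and $\omega\geq\tilde\omega$. Then
\[
\tilde\cE(P)\leq\cE(P)\quad\text{for all }P\in\R^d,\qquad\tilde M^{-1}\leq M^{-1}.
\]
If $v>0$ almost everywhere, then also $\tilde\rho(0)\leq\rho(0)$.
\item For all $T>0$ and $P\in\R^d$
\[
\cE(P)\leq-\frac1T\log\chi_T(P)\leq\frac{1}{2T}\,P\cdot\Sigma_TP.
\]
\item If $v>0$ almost everywhere, then $\rho(P)\leq\rho(0)$ for all $P\in\R^d$.
\end{enumerate}
\end{thrm}

For example, the mass of the Holstein polaron increases with the coupling and its bandwidth decreases. Whenever $\omega=1$, the set of momenta at which $E(P)$ lies below the one-phonon threshold $E(0)+1$ grows with the coupling. For monotonicity in $\alpha$ in the Fr\"ohlich model, compare the FKG approach of \cite{BMSV}. By (2), a sub-diffusive path measure forces $E$ to be constant. This answers, for all models under Assumption \ref{ass}, the question of Betz, Schmidt and Sellke that was answered in \cite{Po26} for completely monotone interactions.

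Part (1) carries results on the Fr\"ohlich polaron over to models without its scaling and rotation symmetries. We use two such results. By \cite{Sc26}, for every $\alpha>0$ we have $E(P)=E(0)+1$ for all sufficiently large $|P|$. By \cite{BS22,Br24}, the ratio $\meff/\alpha^4$ has a finite positive limit as $\alpha\to\infty$.

\begin{cor}\label{cor:transfer}
Let $B=\R^d$, $\varepsilon(p)=|p|^2/2$ and $C\geq1$.
\begin{enumerate}
\item If $d\geq3$, $\omega\geq1$ and $v(k)\leq C|k|^{-(d-1)/2}$, then there is $P_*=P_*(C,d)$ such that $E(P)\geq E(0)+1$ for all $|P|\geq P_*$.
\item If $d=3$, $1\leq\omega\leq C$ and $C^{-1}\sqrt\alpha\leq|k|v(k)\leq C\sqrt\alpha$, then $c\alpha^{-4}\leq M^{-1}\leq c^{-1}\alpha^{-4}$ for all large $\alpha$, where $c>0$ depends only on $C$.
\end{enumerate}
\end{cor}

For $\omega=1$, the first part says that the mass shell ends at a finite momentum, at every coupling and however irregular $v$ may be. In dimensions one and two it does not end \cite{Sp88}.

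We next turn to fields with $\omega(k)\geq c|k|$. Landau's argument predicts that the polaron is stable as long as it moves more slowly than $c$. For a particle of bare mass one, ground states are known to exist for $|P|<c$, see \cite{Fr74} and, for an impurity in a condensate, \cite{HL24}. Numerically, the transition is found near the larger value $\meff\,c$ \cite{SSGZD21}.

\begin{thrm}\label{thm:landau}
Assume that $\omega(k)\geq c|k|$ for some $c>0$ and that $v/\omega\in L^2(B)$. Then $H(P)$ has a ground state whenever $\cE(P)<\frac12\meff\,c^2$, and in particular whenever $|P|<\meff\,c$.
\end{thrm}

The case $\varepsilon(p)=|p|^2/2$, $\omega(k)=c|k|$, $v=0$ shows that the constant is optimal. Theorems \ref{thm:para} and \ref{thm:landau} survive ultraviolet renormalization.

\begin{cor}\label{cor:ren}
Let $H_n$ be models with the same $B$, $\varepsilon$ and $\omega$ and with form factors $v_n\leq v$, where $v$ itself need not be form bounded. Suppose that there are constants $b_n$ and lower bounded self-adjoint operators $H(P)$ such that, for every $P$, we have $H_n(P)-b_n\to H(P)$ in the strong resolvent sense and $E_n(P)-b_n\to E(P)\coloneqq\inf\sigma(H(P))$. Then Theorems \ref{thm:para} and \ref{thm:landau} hold for $H(P)$.
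\end{cor}

The renormalized Bogoliubov--Fr\"ohlich Hamiltonian is a limit of this kind \cite{La20,HL24}. There $d=3$, $\omega(k)=(c^2|k|^2+\kappa^2|k|^4)^{1/2}$ and $v^2$ is proportional to $|k|^2/\omega$, so that $v/\omega\in L^2$. The lower bound $c$ on the critical momentum in \cite{HL24} is thus replaced by $\meff\,c$.

Finally, monotonicity of $E$ needs much less than complete monotonicity. The following result covers, for instance, the Nelson model with a sharp cutoff in $d=3$.

\begin{thrm}\label{thm:mono}
Let $B=\R^d$ and $\varepsilon(p)=|p|^2/2$. Let $v$ be radial and non-increasing, and let $\omega$ be radial and non-decreasing with $1/\omega$ locally integrable. Then for $|P|\geq|P_0|$
\[
E(P)\geq\inf\sigma\Big(H(P_0)+\tfrac12\big(|P|^2-|P_0|^2\big)|\Omega\rangle\langle\Omega|\Big)\geq E(P_0).
\]
\end{thrm}

This comparison with a rank-one perturbation is due to Polzer in the completely monotone case, where it yields \cite[Theorem 1]{Po26}. We do not know whether an analogue holds on the lattice.

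Theorems \ref{thm:para} and \ref{thm:comp} rest on the fact that the Feynman--Kac weight is the exponential of a positive combination of cosines. Such weights can be treated by Ginibre's duplication of variables \cite{Gi70}, which Fr\"ohlich and Park \cite{FP78} applied to Gaussian reference measures. The multiplicative inequality \eqref{eq:RS} below, and the use of the Cauchy--Schwarz inequality in its proof, are modelled on the inequality of Regev and Stephens-Davidowitz \cite{RS17} for Gaussian sums over lattices. The proof of Theorem \ref{thm:landau} combines Theorem \ref{thm:para} with pull-through bounds in the spirit of \cite{Fr74}. Standard facts on positivity and approximation are collected in Appendix \ref{app}.

\section{A correlation inequality for L\'evy processes}

Let $X$ be the symmetric L\'evy process on $\R^d$ with $\E[e^{\ii p\cdot X_t}]=e^{-t\varepsilon(p)}$, and fix $T>0$. Let $\mathcal S$ be the real vector space of step functions $\xi=\sum_jp_j\1_{(s_j,t_j]}$ on $(0,T]$ with values in $\R^d$. We put $\langle\xi,X\rangle\coloneqq\sum_jp_j\cdot(X_{t_j}-X_{s_j})$ and $c_\xi(X)\coloneqq\cos\langle\xi,X\rangle$. Since the increments are independent,
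\begin{equation}\label{eq:levy}
\E\big[e^{\ii\langle\xi,X\rangle}\big]=\E[c_\xi(X)]=\exp\Big(-\int_0^T\varepsilon(\xi(r))\,\dd r\Big).
\end{equation}
Let $\mathcal Y$ be the set of triples $y=(s,t,k)$ with $0\leq s<t\leq T$ and $k\in\R^d$, and let $\xi_y\coloneqq k\1_{(s,t]}$. For a finite measure $\nu$ on $\mathcal Y$ we define
\[
W_\nu(X)\coloneqq\int_{\mathcal Y}c_{\xi_y}(X)\,\nu(\dd y),\qquad\Phi_\nu(\xi)\coloneqq\E\big[c_\xi(X)e^{W_\nu(X)}\big],\qquad\chi_\nu(\xi)\coloneqq\frac{\Phi_\nu(\xi)}{\Phi_\nu(0)}.
\]

\begin{prop}\label{prop:corr}
For all $\xi,\zeta\in\mathcal S$ we have $0<\chi_\nu(\xi)\leq1$ and
\begin{equation}\label{eq:RS}
\chi_\nu(\xi+\zeta)\,\chi_\nu(\xi-\zeta)\geq\chi_\nu(\xi)^2\,\chi_\nu(\zeta)^2.
\end{equation}
If $\nu\leq\nu'$, then $\chi_\nu(\xi)\leq\chi_{\nu'}(\xi)$.
\end{prop}

\begin{proof}
Since $2c_\xi c_\zeta=c_{\xi+\zeta}+c_{\xi-\zeta}$, the real span $\mathcal C$ of the functions $c_\xi$ is an algebra. Expanding $e^{W_\nu}$ and using \eqref{eq:levy} shows that $\Phi_\nu(\xi)>0$. The bound $\chi_\nu\leq1$ is clear.

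Let $X'$ be an independent copy of $X$, and set $U\coloneqq X+X'$ and $V\coloneqq X-X'$. As $X$ is symmetric and $W_\nu$ is even, we may replace $c_\xi$ by $e^{\ii\langle\xi,\cdot\rangle}$ in the definition of $\Phi_\nu$. Hence
\[
\mathcal K_\nu(\xi,\zeta)\coloneqq\Phi_\nu(\xi+\zeta)\Phi_\nu(\xi-\zeta)=\E\big[e^{\ii\langle\xi,U\rangle+\ii\langle\zeta,V\rangle}e^{W_\nu(X)+W_\nu(X')}\big].
\]
The left side does not change if $\xi$ or $\zeta$ changes sign. Averaging over the signs gives
\begin{equation}\label{eq:dup}
\mathcal K_\nu(\xi,\zeta)=\E\big[c_\xi(U)\,c_\zeta(V)\,e^{W_\nu(X)+W_\nu(X')}\big].
\end{equation}

We claim that $\mathcal K_\nu$ is a positive semidefinite kernel. For $p,p'\in\R^d$ we have
\[
\varepsilon(p+p')+\varepsilon(p-p')=2\varepsilon(p)+2\varepsilon(p')-2\int\big(1-\cos(p\cdot x)\big)\big(1-\cos(p'\cdot x)\big)\,\Pi(\dd x),
\]
so that by \eqref{eq:levy}
\[
\mathcal K_0(\xi,\zeta)=\Phi_0(\xi)^2\,\Phi_0(\zeta)^2\exp\Big(2\int_0^T\!\!\int\big(1-\cos(\xi(r)\cdot x)\big)\big(1-\cos(\zeta(r)\cdot x)\big)\,\Pi(\dd x)\,\dd r\Big).
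\]
The exponent is a Gram kernel, so $\mathcal K_0$ is positive semidefinite by Schur's product theorem. By \eqref{eq:dup} with $\nu=0$, the bilinear form $[f,f']\coloneqq\E[f(U)f'(V)]$ is therefore symmetric and positive semidefinite on $\mathcal C$. For general $\nu$ we write
\[
W_\nu(X)+W_\nu(X')=2\int_{\mathcal Y}c_{\xi_y/2}(U)\,c_{\xi_y/2}(V)\,\nu(\dd y)
\]
and expand the exponential in \eqref{eq:dup}. With $f_{\mathbf y}\coloneqq\prod_{j=1}^nc_{\xi_{y_j}/2}\in\mathcal C$ this gives
\[
\mathcal K_\nu(\xi,\zeta)=\sum_{n=0}^\infty\frac{2^n}{n!}\int_{\mathcal Y^n}\big[f_{\mathbf y}c_\xi,\,f_{\mathbf y}c_\zeta\big]\,\nu^{\otimes n}(\dd\mathbf y),
\]
which proves the claim. The Cauchy--Schwarz inequality for $\mathcal K_\nu$ at the points $(\xi+\zeta)/2$ and $(\xi-\zeta)/2$ reads
\[
\Phi_\nu(\xi)^2\,\Phi_\nu(\zeta)^2\leq\Phi_\nu(\xi+\zeta)\,\Phi_\nu(\xi-\zeta)\,\Phi_\nu(0)^2,
\]
which is \eqref{eq:RS}.

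Finally, let $\nu_\lambda\coloneqq\nu+\lambda(\nu'-\nu)$ for $\lambda\in[0,1]$. Then
\[
\frac{\dd}{\dd\lambda}\chi_{\nu_\lambda}(\xi)=\int_{\mathcal Y}\Big(\frac{\chi_{\nu_\lambda}(\xi+\xi_y)+\chi_{\nu_\lambda}(\xi-\xi_y)}2-\chi_{\nu_\lambda}(\xi)\chi_{\nu_\lambda}(\xi_y)\Big)(\nu'-\nu)(\dd y).
\]
The integrand is non-negative by \eqref{eq:RS} and the inequality between the arithmetic and the geometric mean.
\end{proof}

\section{The vacuum expectation of the semigroup}

Let $v$ be regular, and consider the finite measure
\[
\nu_T(\dd s\,\dd t\,\dd k)\coloneqq\1_B(k)\,v(k)^2e^{-(t-s)\omega(k)}\,\dd s\,\dd t\,\dd k
\]
on $\mathcal Y$. We insert the Dyson series of Lemma \ref{lem:app} into $Z_T(P)$ and apply Wick's theorem. Each contraction describes a boson of momentum $k$ that is emitted at time $s$ and absorbed at time $t$. As in \cite{DS25} and \cite[Section 3]{Po26}, this gives
\begin{equation}\label{eq:dyson}
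Z_T(P)=\sum_{n=0}^\infty\frac1{n!}\int_{\mathcal Y^n}\exp\Big(-\int_0^T\varepsilon\Big(P-\sum_{j=1}^n\xi_{y_j}(r)\Big)\dd r\Big)\,\nu_T^{\otimes n}(\dd\mathbf y),
\end{equation}
first for almost every $T$, and then for every $T$ since both sides are continuous. We sum the series with the help of \eqref{eq:levy}. As $\nu_T$ is even in $k$, we arrive at the Feynman--Kac formula
\begin{equation}\label{eq:FK}
Z_T(P)=\E\big[e^{\ii P\cdot X_T}e^{W_{\nu_T}(X)}\big],\qquad\chi_T(P)=\chi_{\nu_T}\big(P\1_{(0,T]}\big).
\end{equation}

\begin{prop}\label{prop:finite}
Let $v$ be as in Assumption \ref{ass}, not necessarily regular. For all $S,T>0$ and $P,Q\in\R^d$ the following holds.
\begin{enumerate}
\item The function $\chi_T$ is an even characteristic function, and $e^{-T\varepsilon(P)}\leq\chi_T(P)\leq1$.
\item We have $\chi_T(P+Q)\chi_T(P-Q)\geq\chi_T(P)^2\chi_T(Q)^2$.
\item We have $\chi_{S+T}(P)\geq\chi_S(P)\chi_T(P)$.
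\item If $v\leq\tilde v$ and $\omega\geq\tilde\omega$, then $\chi_T(P)\leq\tilde\chi_T(P)$ and $Z_{2T}(0)/Z_T(0)^2\leq\tilde Z_{2T}(0)/\tilde Z_T(0)^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume first that the form factors are regular. Then (1), (2) and the first inequality in (4) follow from \eqref{eq:FK} and Proposition \ref{prop:corr}. For the lower bound in (1) one compares $\nu_T$ with the zero measure.

For (3) we split $\nu_{S+T}=\nu^\circ+\nu^\times$, where $\nu^\times$ is the restriction to $\{s<S<t\}$. The increments of $X$ before and after time $S$ are independent, so
\[
\Phi_{\nu^\circ}\big(P\1_{(0,S+T]}\big)=Z_S(P)Z_T(P).
\]
Now (3) follows from $\nu^\circ\leq\nu_{S+T}$. For $S=T$, the same decomposition gives
\[
\log\frac{Z_{2T}(0)}{Z_T(0)^2}=\int_0^1\int_{\mathcal Y}\chi_{\nu^\circ+\lambda\nu^\times}(\xi_y)\,\nu^\times(\dd y)\,\dd\lambda.
\]
By Proposition \ref{prop:corr}, the right side increases with $\nu^\circ$ and $\nu^\times$. This completes the proof of (4).

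In general we use the approximation \eqref{eq:approx}. In (4) we take $g=e^{-|k|^2}\min\{1,\tilde\omega\}$ for both models, which preserves the order of the form factors. All inequalities pass to the limit by Lemma \ref{lem:app}. The limit $\chi_T$ is positive definite, and it is continuous at the origin by the bounds in (1). It is hence a characteristic function.
\end{proof}

\section{Proof of Theorem \ref{thm:para}}

\begin{lemma}\label{lem:subq}
Let $F:\R^d\to[0,\infty)$ be even, with $F(P)\leq C|P|^2$ and
\[
F(P+Q)+F(P-Q)\leq2F(P)+2F(Q)
\]
for all $P,Q$. Then there is a non-negative quadratic form $q$ such that statements (1)--(3) of Theorem \ref{thm:para} hold with $F$ in place of $\cE$.
\end{lemma}

\begin{proof}
The function $F(P)-C|P|^2$ is midpoint concave and locally bounded, hence concave and continuous. The second differences of the sequence $n\mapsto F(nP)$ are at most $2F(P)$, which gives $F(nP)\leq n^2F(P)$ for $n\in\mathbb N$. For $0<t<s$ and $n=\lfloor s/t\rfloor$ we thus have
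\[
\frac{F(tP)}{t^2}\geq\frac{F(ntP)}{(nt)^2},
\]
and the right side tends to $F(sP)/s^2$ as $t\downarrow0$. Therefore
\[
q(P)\coloneqq\lim_{t\downarrow0}\frac{F(tP)}{t^2}=\sup_{t>0}\frac{F(tP)}{t^2}
\]
exists, and $F(P)\leq q(P)\leq C|P|^2$. The convergence is locally uniform, because the functions $P\mapsto t^{-2}F(tP)-C|P|^2$ are concave. This proves (1).

The function $q$ is even and homogeneous of degree two, and it inherits the inequality satisfied by $F$. Applied to the pair $P+Q$, $P-Q$, this inequality becomes
\[
4q(P)+4q(Q)\leq2q(P+Q)+2q(P-Q),
\]
which is its own reverse. Hence $q$ obeys the parallelogram law. Being locally bounded, it is a quadratic form by the theorem of Jordan and von Neumann. Since
\[
F(P+Q)+F(P-Q)-2F(P)\leq2q(Q)=q(P+Q)+q(P-Q)-2q(P),
\]
the continuous function $F-q$ is concave. This proves (2).

By concavity, there is for each $P$ a vector $w$ such that
\[
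0\leq F(P+Q)\leq F(P)+w\cdot Q+q(Q)\qquad\text{for all }Q.
\]
Replacing $Q$ by $tQ$ with $t\in\R$ shows that $(w\cdot Q)^2\leq4F(P)q(Q)$. Consequently $F(P+Q)\leq\big(\sqrt{F(P)}+\sqrt{q(Q)}\big)^2$, which implies (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:para}]
If $v>0$ almost everywhere, Lemma \ref{lem:app} gives
\begin{equation}\label{eq:limit}
\cE(P)=-\lim_{T\to\infty}\frac1T\log\chi_T(P).
\end{equation}
By Proposition \ref{prop:finite}, the function $\cE$ is even and satisfies \eqref{eq:para} as well as
\begin{equation}\label{eq:apriori}
0\leq\cE(P)\leq\varepsilon(P)\leq C_\varepsilon|P|^2,
\end{equation}
where $C_\varepsilon>0$ depends only on $\varepsilon$. These properties are preserved under pointwise limits, so by \eqref{eq:approx} and Lemma \ref{lem:app} they hold for all $v$. The remaining statements follow from Lemma \ref{lem:subq}.
\end{proof}

\section{Proof of Theorem \ref{thm:comp} and Corollary \ref{cor:transfer}}

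\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $v>0$ almost everywhere. Then $\tilde\cE\leq\cE$ follows from \eqref{eq:limit} and Proposition \ref{prop:finite}(4). Proposition \ref{prop:finite}(3) yields $\chi_{nT}\geq\chi_T^n$, and hence $\cE\leq-T^{-1}\log\chi_T$. Both inequalities extend to general $v$ by the approximation \eqref{eq:approx}, and the first one implies $\tilde M^{-1}\leq M^{-1}$.

Lemma \ref{lem:subq} applies to $F=-\log\chi_T$ and shows that
\[
-\log\chi_T(P)\leq\lim_{t\downarrow0}\frac{1-\chi_T(tP)}{t^2}<\infty.
\]
By Fatou's lemma the probability measure with characteristic function $\chi_T$ has finite second moments, and the limit equals $\frac12P\cdot\Sigma_TP$. This proves (2).

The inequality $\chi_{2T}(P)\geq\chi_T(P)^2$ can be written as
\[
\frac{Z_T(P)^2}{Z_{2T}(P)}\leq\frac{Z_T(0)^2}{Z_{2T}(0)}.
\]
If $v>0$ almost everywhere, the two sides converge to $\rho(P)$ and $\rho(0)$ by Lemma \ref{lem:app}, which proves (3). In the same way, $\tilde\rho(0)\leq\rho(0)$ follows from Proposition \ref{prop:finite}(4).
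\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transfer}]
We begin with (2). By Theorem \ref{thm:comp}(1), the matrix $M^{-1}$ lies between the inverse masses of the model with $\omega=1$, $v=C\sqrt\alpha/|k|$ and of the model with $\omega=C$, $v=C^{-1}\sqrt\alpha/|k|$. After scaling, both are Fr\"ohlich models with coupling constants proportional to $\alpha$. The claim follows from \cite{BS22,Br24}.

For (1) we may assume, again by Theorem \ref{thm:comp}(1), that $\omega=1$ and $v(k)=C|k|^{-(d-1)/2}$. This model belongs to the class of \cite{DS25,Po26} and hence satisfies Assumption \ref{ass}. For $d=3$ the claim is the theorem of \cite{Sc26}, so let $d>3$. We decompose vectors as $k=(k',k'')\in\R^3\times\R^{d-3}$, and by rotation invariance we may take $P=(P',0)$. For a form factor $u$ on $\R^d$ put
\[
\bar u(k')\coloneqq\Big(\int_{\R^{d-3}}u(k',k'')^2\,\dd k''\Big)^{1/2}.
\]
By homogeneity, $\bar v(k')=C'/|k'|$ is a Fr\"ohlich form factor. We indicate the form factor by a superscript and claim that
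\begin{equation}\label{eq:dim}
\chi_T^u(P',0)\leq\chi_T^{\bar u}(P')
\end{equation}
for every regular $u$.

Let $W$ be the interaction belonging to $u$, and add to it the term $\lambda\int_0^Te^{-|X''_t|^2}\dd t$ with $\lambda>0$. This term is of the form $W_\nu$, because a Gaussian is a positive mixture of cosines. By Proposition \ref{prop:corr},
\[
\chi_T^u(P',0)\leq\frac{\E_\lambda\big[\cos(P'\cdot X'_T)\,e^{W(X',X'')}\big]}{\E_\lambda\big[e^{W(X',X'')}\big]}.
\]
Under $\E_\lambda$ the component $X'$ is a Brownian motion, and $X''$ is independent of it and has the Wiener law tilted by the exponential of the added term. For every $\eta>0$, the event $\int_0^T(1-e^{-|X''_t|^2})\,\dd t<\eta$ has positive Wiener measure. This integral therefore tends to zero in probability as $\lambda\to\infty$. Since $W$ is bounded and
\[
|W(X',X'')-W(X',0)|\leq\int_{\mathcal Y}\min\big\{2,\,|k|\,(|X''_s|+|X''_t|)\big\}\,\nu_T(\dd y),
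\]
we may replace $W(X',X'')$ by $W(X',0)$ in the limit. The latter is the interaction belonging to $\bar u$, which proves \eqref{eq:dim}.

We apply \eqref{eq:dim} to $u=\min\{v,ne^{-|k|^2}\}$. As $\bar u\leq\bar v$, Proposition \ref{prop:finite}(4) bounds its right side by $\chi_T^{\bar v}(P')$. Letting $n\to\infty$ and then $T\to\infty$, we obtain $\cE^v(P',0)\geq\cE^{\bar v}(P')$. By \cite{Sc26} the right side equals one for large $|P'|$.
\end{proof}

\section{Proof of Theorem \ref{thm:landau} and Corollary \ref{cor:ren}}

We call $P$ \emph{$u$-subsonic} for $\cE$ if $\cE(P)-\cE(P-K)\leq u|K|$ for all $K\in\R^d$.

\begin{lemma}\label{lem:subsonic}
Let $\cE_n$ be the energy-momentum relations of models with particle dispersion $\varepsilon$, and let $\cE_n\to\cE$ pointwise. If $P$ is $u$-subsonic for $\cE$ and $u'>u\geq0$, then $P$ is $u'$-subsonic for $\cE_n$ for all large $n$.
\end{lemma}

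\begin{proof}
By \eqref{eq:para} and \eqref{eq:apriori} the functions $\cE_n-C_\varepsilon|\cdot|^2$ are concave, so the convergence is locally uniform. Let $r\coloneqq(u'-u)/(2C_\varepsilon)$ and $R\coloneqq(\cE(P)+1)/u'$. For $|K|\geq R$ the required inequality follows from $\cE_n\geq0$, and for $r\leq|K|\leq R$ it follows from uniform convergence. For $0<|K|<r$ we set $\hat K=K/|K|$ and use the concavity of $t\mapsto\cE_n(P-t\hat K)-C_\varepsilon t^2$ to obtain
\[
\cE_n(P)-\cE_n(P-K)\leq\frac{|K|}r\big(\cE_n(P)-\cE_n(P-r\hat K)+C_\varepsilon r^2\big)\leq|K|\big(u+C_\varepsilon r+o(1)\big),
\]
uniformly in $K$.
\end{proof}

For $f\in L^2(B)$ let $e_f\in\mathcal F$ be the vector with components $f^{\otimes j}/\sqrt{j!}$. In this section we fix $g\coloneqq e^{-|k|^2}\min\{1,\omega\}$.

\begin{prop}\label{prop:exist}
Under the hypotheses of Theorem \ref{thm:landau}, let $P$ be $u$-subsonic with $0\leq u<c$. Put $\theta\coloneqq(c-u)/(2c)$ and $f\coloneqq(v+g)/(\theta\omega)\in L^2(B)$. Then $H(P)$ has a non-negative ground state $\psi$ with $\|\psi\|\leq1\leq\langle e_f,\psi\rangle$.
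\end{prop}

\begin{proof}
Let $H_n$ be the model with dispersion $\omega_n=\omega+1/n$ and with the form factor $v_n$ from \eqref{eq:approx}. By Lemmas \ref{lem:app} and \ref{lem:subsonic}, the point $P$ is $(1-\theta)c$-subsonic for $\cE_n$ once $n$ is large. For $j\geq1$ and $k_1,\dots,k_j\in B$ with sum $K$ we then have
\begin{equation}\label{eq:gap}
L\coloneqq H_n(P-K)+\sum_{i=1}^j\omega_n(k_i)-E_n(P)-\frac1n\geq\theta\sum_{i=1}^j\omega(k_i).
\end{equation}
Consider the vectors
\[
\Psi_T\coloneqq\int_0^Te^{-t(H_n(P)-E_n(P)-1/n)}\,\Omega\,\dd t,
\]
which are non-negative and increase with $T$. The pointwise annihilation operators satisfy $a_kH_0(P)=(H_0(P-k)+\omega_n(k))a_k$ in the model $H_n$, as well as $[a_k,\phi(v_n)]=v_n(k)$ and $a_k\Omega=0$. We move $a_{k_1}\cdots a_{k_j}$ through the Dyson series of $\Psi_T$ and sort the terms by the first commutator that occurs. All terms are non-negative, so Tonelli's theorem gives the pull-through formula
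\[
a_{k_1}\cdots a_{k_j}\Psi_T=\sum_{i=1}^jv_n(k_i)\int_0^Te^{-sL}\Big(\prod_{l\neq i}a_{k_l}\Big)\Psi_{T-s}\,\dd s
\]
for almost all $k_1,\dots,k_j$. We use $0\leq\Psi_{T-s}\leq\Psi_T$, the bound \eqref{eq:gap} and $v_n\leq\theta\omega f$. By induction on $j$,
\[
\|a_{k_1}\cdots a_{k_j}\Psi_T\|\leq\|\Psi_T\|\prod_{i=1}^jf(k_i).
\]
Taking the vacuum component shows that $\psi_n\coloneqq\Psi_T/\|\Psi_T\|$ satisfies $0\leq\psi_n\leq e_f$. In particular,
\[
1=\|\psi_n\|^2\leq\langle e_f,\psi_n\rangle.
\]

We now choose $T$. Since $v_n>0$ almost everywhere, the spectral measure of $\Omega$ charges every neighbourhood of $E_n(P)$, by Lemma \ref{lem:app}. Hence $\|\Psi_T\|\to\infty$ as $T\to\infty$. On the other hand, the component of $\Psi_T$ in the spectral subspace $\{H_n(P)\geq E_n(P)+2/n\}$ has norm at most $n$. For a suitable $T=T(n)$ we thus have
\begin{equation}\label{eq:almost}
\big\|(H_n(P)-\ii)^{-1}\psi_n-(E_n(P)-\ii)^{-1}\psi_n\big\|\to0.
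\end{equation}
Let $\psi$ be a weak limit point of $(\psi_n)$. Then $\psi\geq0$ and $\|\psi\|\leq1\leq\langle e_f,\psi\rangle$, so $\psi\neq0$. By \eqref{eq:almost}, strong resolvent convergence and $E_n(P)\to E(P)$, we have $(H(P)-\ii)^{-1}\psi=(E(P)-\ii)^{-1}\psi$. Hence $\psi$ is a ground state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:landau}]
If $\cE(P-K)\leq\cE(P)$, then Theorem \ref{thm:para}(3) gives
\[
\cE(P)-\cE(P-K)\leq2\sqrt{\cE(P)}\sqrt{q(K)}\leq|K|\sqrt{2\cE(P)/\meff}.
\]
So $P$ is $u$-subsonic with $u=\sqrt{2\cE(P)/\meff}$. If $\cE(P)<\frac12\meff\,c^2$, then $u<c$ and Proposition \ref{prop:exist} applies. This includes all $|P|<\meff\,c$, because $\cE(P)\leq|P|^2/(2\meff)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ren}]
Evenness, \eqref{eq:para} and \eqref{eq:apriori} pass to the limit, so Theorem \ref{thm:para} follows from Lemma \ref{lem:subq}. Let $\cE(P)<\frac12\meff\,c^2$. By the preceding proof and Lemma \ref{lem:subsonic}, there is $u<c$ such that $P$ is $u$-subsonic for $\cE_n$ for all large $n$. Define $f$ as in Proposition \ref{prop:exist}, with the limiting form factor $v$. Since $v_n\leq v$, that proposition provides ground states $\psi_n\geq0$ of $H_n(P)$ with $\|\psi_n\|\leq1\leq\langle e_f,\psi_n\rangle$. As before, any weak limit point is a ground state of $H(P)$.
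\end{proof}

\section{Proof of Theorem \ref{thm:mono}}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
The function $g=e^{-|k|^2}$ is regular, and with this choice the approximations \eqref{eq:approx} are radial and non-increasing. By Lemma \ref{lem:app} we may therefore assume that $v$ is regular and strictly positive.

Fix the times $s_j<t_j$ in the $n$-th term of \eqref{eq:dyson}. Let $I\coloneqq\bigcup_j(s_j,t_j]$, and let $D\coloneqq T-|I|$ be the time during which no boson is present. The integral over the momenta equals $e^{-D|P|^2/2}G(P)$, where
\[
G(P)\coloneqq\int_{\R^{dn}}\exp\Big(-\frac12\int_I\Big|P-\sum_{j=1}^nk_j\1_{(s_j,t_j]}(r)\Big|^2\dd r\Big)\prod_{j=1}^nv(k_j)^2e^{-(t_j-s_j)\omega(k_j)}\,\dd k.
\]
Each factor $v^2e^{-(t_j-s_j)\omega}$ is radial and non-increasing, and is hence a positive mixture of indicator functions of centered balls. If these factors are replaced by such indicators, the integrand becomes a log-concave function of $(k,P)$ that is invariant under simultaneous orthogonal transformations. By Pr\'ekopa's theorem \cite{Pr73}, marginals of log-concave functions are log-concave. The integral is then a radial log-concave function of $P$, and so it is non-increasing in $|P|$. It follows that $G(P)\leq G(P_0)$.

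With $\delta\coloneqq\frac12(|P|^2-|P_0|^2)$, we can thus bound $Z_T(P)$ by the series \eqref{eq:dyson} for $Z_T(P_0)$ with the additional weight $e^{-\delta D}$. This is the Dyson series that results from adding $\delta|\Omega\rangle\langle\Omega|$ to $H_0(P_0)$. Therefore
\[
Z_T(P)\leq\big\langle\Omega,e^{-T(H(P_0)+\delta|\Omega\rangle\langle\Omega|)}\Omega\big\rangle,
\]
and the claim follows from Lemma \ref{lem:app} as $T\to\infty$.
\end{proof}

\appendix
\section{Positivity and approximation}\label{app}

We regard vectors in $\mathcal F$ as functions of the boson momenta. Then $H_0(P)$ is a multiplication operator and $\phi(v)$ has a non-negative kernel. Let $g$ be an even regular function that is positive almost everywhere, such as $e^{-|k|^2}\min\{1,\omega\}$. The form factors
\begin{equation}\label{eq:approx}
v_n\coloneqq\min\{v,ng\}+g/n
\end{equation}
are even, regular and positive almost everywhere.

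\begin{lemma}\label{lem:app}
For every $P\in\R^d$ the following holds, also if $\delta|\Omega\rangle\langle\Omega|$ with $\delta\geq0$ is added to $H_0(P)$.
\begin{enumerate}
\item The semigroup $e^{-tH(P)}$ preserves positivity. For $\psi\geq0$ and almost every $t$, the vector $e^{-tH(P)}\psi$ is the sum of its Dyson series in powers of $\phi(v)$.
\item If $v>0$ almost everywhere, then
\[
E(P)=-\lim_{T\to\infty}\frac1T\log Z_T(P),\qquad\rho(P)=\lim_{T\to\infty}\frac{Z_T(P)^2}{Z_{2T}(P)}.
\]
\item Let $\omega_n\geq\omega$ and $0\leq v_n\leq v+g/n$ be even, with $\omega_n\to\omega$ and $v_n\to v$ pointwise. Then $H_n(P)\to H(P)$ in the strong resolvent sense, the semigroups converge strongly, and $E_n(P)\to E(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop $P$ from the notation. Let $R\coloneqq(H_0+\lambda)^{-1}$ and $J\coloneqq R^{1/2}\phi(v)R^{1/2}$. For large $\lambda$, Assumption \ref{ass} gives $\|J\|<1$, and hence
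\begin{equation}\label{eq:neumann}
(H+\lambda)^{-1}=\sum_{m=0}^\infty R^{1/2}J^mR^{1/2}.
\end{equation}
Every term preserves positivity, and so does the semigroup. The $m$-th term is the Laplace transform of the $m$-th term of the Dyson series, which is non-negative. Thus (1) follows from Tonelli's theorem and the uniqueness of Laplace transforms.

For (2), let $E_\Omega$ be the bottom of the support of the spectral measure of $\Omega$, so that $-T^{-1}\log Z_T\to E_\Omega$. By \eqref{eq:neumann}, the vector $\varphi\coloneqq(H+\lambda)^{-1}\Omega$ is positive almost everywhere in every sector. If $|\psi|\leq C\varphi$, then
\[
\langle\psi,e^{-TH}\psi\rangle\leq C^2\langle\varphi,e^{-TH}\varphi\rangle\leq C'e^{-TE_\Omega}.
\]
Such vectors $\psi$ are dense, so $E=E_\Omega$. Now let $\mu$ be the spectral measure of $H-E$ in $\Omega$, and set $z_T\coloneqq e^{TE}Z_T$. Then $z_T\to\rho$, which proves the second formula if $\rho>0$. In any case, we have for $\eta>0$
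\[
z_T\leq\mu([0,\eta])^{1/2}z_{2T}^{1/2}+e^{-\eta T},\qquad z_{2T}\geq e^{-\eta T}\mu([0,\eta/2])>0.
\]
Hence $\limsup_Tz_T^2/z_{2T}\leq\mu([0,\eta])$. Letting $\eta\downarrow0$ settles the case $\rho=0$.

For (3), the kernels of $R_n^{1/2}$ and $J_n$ converge pointwise. They are dominated by the corresponding kernels for the pair $(\omega,v+g)$, for which $\|J\|<1$ if $\lambda$ is large. By dominated convergence and \eqref{eq:neumann}, the resolvents converge strongly. Since $H_n\geq-\lambda$, so do the semigroups, and $\limsup_nE_n\leq E$. The infimum defining $E_n$ may be restricted to non-negative vectors, so $E_n$ is at least the ground state energy of $H-\phi(g)/n$. Finally, $\phi(g)\leq\dd\Gamma(\omega)+\|g/\sqrt\omega\|^2\leq2H+C$ gives $E_n\geq(1-2/n)E-C/n$ for $n\geq2$.
\end{proof}

\end{document}
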